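\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rh}{\widehat{\mathcal{R}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bonds}{{\bf B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The cone index and the total quantum dimension\\ of 2D quantum spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naaijkens bounded the number of cone localisable charges of a two-dimensional quantum spin model by the Kosaki-Longo index of a subfactor associated to two cones. We determine the exact relation, assuming approximate Haag duality and the approximate split property. If the index is finite, then every irreducible charge has a conjugate, the index equals the sum of the squares of the statistical dimensions, and the charges form a modular tensor category. No symmetry of the state is needed. We also show that, in contrast to conformal field theory, the formula does not extend to infinite index: we construct a pure state with exact Haag duality and the approximate split property which has no non-trivial charges, although its index is infinite.
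\end{abstract}

\section{Introduction}
The anyons of a topologically ordered spin model on the plane~\cite{Kitaev} can be described as representations of the observable algebra that agree with a ground state representation $\pi_0$ outside any cone~\cite{Naa11,Ogata}. Their presence is also visible in $\pi_0$ itself. An operator that moves an anyon from one cone to another commutes with all observables outside the two cones, but it is not generated by the observables inside. This paper is about how much of the anyon theory is determined by the size of this discrepancy, and conversely.

The size is measured by an index~\cite{Kosaki,Longo}. For an irreducible inclusion $N\subset M$ of infinite factors, $[M:N]$ is the least $\mu$ for which there is a normal conditional expectation $\mc E$ of $M$ onto $N$ with $\mc E(x)\geq\mu^{-1}x$ for all positive $x\in M$. It is infinite if there is no such $\mu$. Let $\Gamma$ be a union of two well separated cones, let $\R(\Gamma)$ be the von Neumann algebra of the observables in $\Gamma$, and put $\Rh(\Gamma)=\R(\Gamma^c)'$. Naaijkens~\cite{Naa13} defined the \emph{cone index} $\mu_{\pi_0}$ as the infimum of $[\Rh(\Gamma):\R(\Gamma)]$ over $\Gamma$. Under Haag duality and a split property he proved that there are at most $\mu_{\pi_0}$ irreducible charges $\rho_i$, and that $\sum_i d(\rho_i)^2\leq\mu_{\pi_0}$ provided they all have conjugates. He left open whether conjugates exist, whether the index depends on $\Gamma$, and whether equality holds. Independence of $\Gamma$ is stated as an expectation in~\cite{FNO}, and so is a direct relation between the index and the total quantum dimension in the recent paper~\cite{LvL}.

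For nets on the circle these questions have complete answers. Kawahigashi, Longo and M\"uger~\cite{KLM} proved equality and non-degeneracy of the braiding when the index is finite, using a modular PCT symmetry. Longo and Xu~\cite[Thm.~7.2]{LX} proved that for diffeomorphism covariant split nets the equality also holds when the index is infinite. A spin model has neither of these symmetries.

We show that the first result holds for spin models and that the second does not. If $\mu_{\pi_0}<\infty$, then conjugates exist and
\begin{equation}\label{eq:main}
\mu_{\pi_0}=\sum_i d(\rho_i)^2
\end{equation}
(Theorem~\ref{thm:main}), and Verlinde's matrix $S$ is invertible (Theorem~\ref{thm:modular}). Moreover, the infimum is attained by every pair of cones that have disjoint sets of directions and satisfy Haag duality. We only need Ogata's approximate Haag duality~\cite{Ogata}, which unlike the exact version is stable throughout a gapped phase. On the other hand, there is a pure state satisfying all the assumptions, and even exact Haag duality, for which the right-hand side of~\eqref{eq:main} is $1$ and the left-hand side is infinite (Theorem~\ref{thm:example}). So the index is either given by~\eqref{eq:main} or infinite, and the charges alone do not decide which.

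Several ingredients come from earlier work. The comparison of indices and the use of charge transporters follow~\cite{KLM,Naa13}, and extending a canonical endomorphism along a net goes back to~\cite{LR}. The passage from approximate to exact duality for generic cones is due to Liu et al.~\cite{AHD}. In place of the PCT symmetry we show that the canonical endomorphism of the two-cone inclusion defines a representation that does not change when the cones are moved, and we decompose it by means of a conditional expectation.

Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:index} contains the proof of the index formula. The state without charges is constructed in Section~\ref{sec:example}. The braiding is treated in the last section.

\section{Cone algebras and charges}\label{sec:setting}
Let $\bonds$ be the set of bonds of $\mathbb Z^2$, each carrying a copy of $M_d(\mathbb C)$. We write $\alg A(X)$ for the quasi-local algebra of $X\subset\bonds$, and $\alg A=\alg A(\bonds)$. We fix an irreducible representation $\pi_0$ on a (separable) Hilbert space $\mc H$ and omit it from the notation. Put
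\[
\R(X)=\alg A(X)'',\qquad \Rh(X)=\R(X^c)',\qquad \mu(X)=[\Rh(X):\R(X)].
\]
Since $\R(X)\vee\R(X^c)=\alg B(\mc H)$, this is an irreducible inclusion of factors. The set $X$ satisfies \emph{Haag duality} if $\Rh(X)=\R(X)$. Disjoint sets $X,Y$ form a \emph{split pair} if multiplication extends to an isomorphism $\R(X)\otimes\R(Y)\cong\R(X\cup Y)$. Adding finitely many bonds to $X$ tensors both $\R(X)$ and $\Rh(X)$ with the same matrix algebra. Hence duality, splitness and the index are not affected by finite changes of the regions.

The \emph{direction} of a bond is that of its midpoint as seen from the origin. An \emph{arc} is a connected subset of the circle that has interior points and is not dense. We identify it with the set of bonds whose directions it contains, and write $I\Subset J$ if the closure of $I$ lies in the interior of $J$. A \emph{cone} $\Lambda$ is the set of bonds in a planar cone with any apex and with opening angle in $(0,\pi)$. Bonds within a bounded distance of the boundary may be included or left out at will, which covers the usual conventions. The rays of the planar cone form a closed arc $K(\Lambda)$. If $I\Subset K(\Lambda)\Subset J$, then $I\subset\Lambda\subset J$ up to finitely many bonds.

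\begin{definition}\label{def:hyp}
The representation $\pi_0$ satisfies \emph{approximate Haag duality} if $\Rh(I)\subset\R(J)$ for all arcs $I\Subset J$. It has the \emph{approximate split property} if for all arcs $I\Subset J$ there is a Type I factor $\mc N$ with $\R(I)\subset\mc N\subset\R(J)$.
\end{definition}

The first condition is equivalent to Ogata's by~\cite[Thm.~2.5]{AHD}, and it follows from Haag duality for cones. The second is the distal, or approximate, split property of~\cite{Naa12,NO}, required only for cones that are separated by a positive angle; see also Remark~\ref{rem:weak}. Both are assumed from now on, except in Section~\ref{sec:example}, where they are proved for an example.

It follows that every $\R(I)$ is an infinite factor and that arcs with disjoint closures form a split pair. Conversely, these two facts and approximate Haag duality imply the approximate split property. Indeed, two normal representations of a factor on separable spaces are unitarily equivalent if both commutants are infinite. So for $I\Subset K\Subset J$ the isomorphism $\R(I)\otimes\R(K^c)\cong\R(I\cup K^c)$ is spatial, which gives a Type I factor between $\R(I)$ and $\Rh(K)\subset\R(J)$.

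The next lemma is a small variation on~\cite[Lemma~2.4 and Thm.~2.5]{AHD}, with the same proof.

\begin{lemma}\label{lem:generic}
There is a dense set $\mathsf D$ of directions, none of which is the direction of a bond, such that every arc with endpoints in $\mathsf D$ satisfies Haag duality.
\end{lemma}
\begin{proof}
Let $I_{s,t}$ be the open arc $(s-t,s+t)$. For $\psi$ in a countable dense subset of $\alg B(\mc H)_*$ put $f_\psi(s,t)=\|\psi\upharpoonright\R(I_{s,t})\|$. This function is lower semicontinuous, and it is non-decreasing in $t$. The points at which some $f_\psi$ is not right continuous in $t$ therefore form a Borel set that is countable for each fixed $s$, and hence a null set. At any other point, approximate Haag duality shows that each $\psi$ has the same norm on $\R(I_{s,t})$ as on $\Rh(I_{s,t})$, so that these algebras coincide by the Hahn-Banach theorem. A sequence of independent uniformly distributed directions now has the required properties almost surely.
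\end{proof}

Arcs with endpoints in $\mathsf D$ will be called \emph{regular}. A \emph{charge} is a representation $\pi$ of $\alg A$ that satisfies the selection criterion
\begin{equation}\label{eq:select}
\pi\upharpoonright\alg A(\Lambda^c)\cong\pi_0\upharpoonright\alg A(\Lambda^c)\qquad\text{for every cone }\Lambda .
\end{equation}
By the uniqueness statement for normal representations recalled above, a non-zero representation on a separable space is a charge if and only if it extends normally to $\R(I)$ for every arc $I$. In particular, non-zero subrepresentations of charges are charges.

If $A$ is a regular arc, each charge is equivalent to a representation $\rho$ on $\mc H$ that is \emph{localised} in $A$, meaning that $\rho(x)=x$ for $x\in\alg A(A^c)$. By duality $\rho$ extends to an endomorphism of $\R(A)$, and of $\R(\tilde A)$ for every regular $\tilde A\supset A$. Since $\alg A(A)$ and $\alg A(A^c)$ generate $\alg A$, the intertwiners between two charges localised in $A$ are exactly the elements of $\R(A)$ that intertwine the two endomorphisms of $\R(A)$. With composition as tensor product one obtains the usual braided tensor category of charges~\cite{Naa11,Ogata,BBC}. The \emph{statistical dimension} is $d(\rho)=[\R(A):\rho(\R(A))]^{1/2}$.

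We use the following standard facts on infinite factors with separable preduals~\cite{Kosaki,Longo,LR,LRo}. The dimension $d$, that is, the square root of the minimal index, is additive under direct sums and multiplicative under composition and tensor products. An endomorphism of finite dimension is a finite direct sum of irreducible ones and has a conjugate of the same dimension. Let $\iota\colon N\to M$ be an irreducible inclusion. Then $[M:N]=[N':M']$. If this index $\mu$ is finite, the normal conditional expectation $\mc E$ is unique, and the following hold.
\begin{enumerate}[(a)]
\item There is $u\in M$ with $\mc E(uu^*)=1$, $u^*u=\mu$ and $M=Nu$. The map $\theta(n)=\mc E(unu^*)$ satisfies $un=\theta(n)u$ and is the dual canonical endomorphism $\bar\iota\iota$. It is self-conjugate, and $d(\theta)=\mu$.
\item If $\tau$ is an endomorphism of $N$ with $d(\tau)<\infty$, then $\dim\Hom(\tau,\theta)=\dim\Hom(\iota\tau,\iota)$.
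\item If $e$ is the Jones projection, there is a faithful positive $M$-bimodule map $\widehat{\mc E}\colon\langle M,e\rangle\to M$ with $\widehat{\mc E}(e)=1$ and $\widehat{\mc E}(1)=\mu$.
\end{enumerate}
We call $u\in M$ a \emph{generator} if $\mc E(uu^*)=1$ and $M=Nu$. Two generators differ by a unitary of $N$ on the left. Indeed, if $u'=zu$ and $u=z'u'$, then $zz^*=\mc E(u'u'^*)=1$ and $z'z=\mc E(z'zuu^*)=1$. Thus (a) holds for every generator.

Finally, we will often use \emph{slicing}. If $0\neq T\in P\otimes Q$ intertwines $\rho(\cdot)\otimes1$ and $\rho'(\cdot)\otimes1$, then $(\id\otimes\varphi)(T)\in P$ intertwines $\rho$ and $\rho'$, and it is non-zero for some $\varphi\in Q_*$.

\section{The index formula}\label{sec:index}
As in~\cite{Naa13}, the cone index $\mu_{\pi_0}$ is the infimum of $\mu(\Lambda_1\cup\Lambda_2)$ over split pairs of cones. We first show that the choice of cones hardly matters. The following monotonicity property is essentially the one in~\cite{KLM,Naa13}.

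\begin{lemma}\label{lem:mono}
Let $X,Y$ be a split pair, and let $X_0\subset X$ and $Y_0\subset Y$ satisfy Haag duality. A conditional expectation $\mc E$ of $\Rh(X\cup Y)$ onto $\R(X\cup Y)$ maps $\Rh(X_0\cup Y_0)$ onto $\R(X_0\cup Y_0)$. In particular $\mu(X_0\cup Y_0)\leq\mu(X\cup Y)$.
\end{lemma}
\begin{proof}
Elements of $\Rh(X_0\cup Y_0)$ commute with $\R(X\setminus X_0)$ and $\R(Y\setminus Y_0)$, and hence so do their images under $\mc E$. These images therefore lie in
\[
\bigl(\R(X)\cap\R(X\setminus X_0)'\bigr)\otimes\bigl(\R(Y)\cap\R(Y\setminus Y_0)'\bigr).
\]
The first tensor factor is contained in $\R(X_0^c)'=\R(X_0)$, and likewise for the second.
\end{proof}

A \emph{quadruple} $(A,B,C,D)$ is a division of the circle into four regular arcs, listed anticlockwise. A \emph{move} shifts one of the four dividing points without passing another. Any two quadruples are connected by finitely many moves.

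\begin{proposition}\label{prop:constant}
For every quadruple, $\mu(A\cup C)=\mu_{\pi_0}$. Moreover, $\mu(\Lambda_1\cup\Lambda_2)=\mu_{\pi_0}$ for all disjoint cones that satisfy Haag duality and have $K(\Lambda_1)\cap K(\Lambda_2)=\emptyset$.
\end{proposition}
\begin{proof}
Taking commutants gives $\mu(A\cup C)=\mu(B\cup D)$. A move enlarges one of the regions $A\cup C$ and $B\cup D$ and shrinks the other. By Lemma~\ref{lem:mono} the common index can neither decrease nor increase, so it has the same value $\mu$ for all quadruples. Up to finitely many bonds, every split pair of cones contains some pair $A,C$, and so its index is at least $\mu$. Hence $\mu=\mu_{\pi_0}$. A pair of cones as in the statement is also contained in some pair $A,C$, up to finitely many bonds, which gives the reverse inequality.
\end{proof}

For the rest of this section we assume that $\mu=\mu_{\pi_0}$ is finite. Given a quadruple, we write
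\[
P=\R(A),\qquad Q=\R(C),\qquad N=\R(A\cup C)=P\otimes Q,\qquad M=\Rh(A\cup C),
\]
with inclusion $\iota\colon N\to M$ and conditional expectation $\mc E$. Duality for $C$ gives $M\cap P'=Q$. Let $\rho$ and $\sigma$ be equivalent charges localised in $A$ and $C$. A \emph{charge transporter} is a unitary $V$ with $\Ad V\circ\rho=\sigma$. It lies in $M$ and satisfies
\begin{equation}\label{eq:transport}
V\rho(p)V^*=p\quad(p\in P),\qquad VqV^*=\sigma(q)\quad(q\in Q).
\end{equation}

\begin{lemma}\label{lem:atomic}
Every charge is a direct sum of irreducible charges. An irreducible charge has finite dimension, which does not depend on the regular arc in which it is localised.
\end{lemma}
\begin{proof}
Let $\rho,\sigma,V$ be as above and put $Z=\rho(\alg A)'=\rho(P)'\cap P$. Then $VZV^*=\sigma(\alg A)'=\sigma(Q)'\cap Q$. By~\eqref{eq:transport}, the algebra $VPV^*\subset M$ commutes with $\sigma(Q)\subset N$. Therefore
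\[
\mc E(VPV^*)\subset N\cap\sigma(Q)'=P\otimes VZV^*.
\]
It follows that $p\mapsto V^*\mc E(VpV^*)V$ is a normal conditional expectation
\begin{equation}\label{eq:expect}
P\longrightarrow\rho(P)\vee Z\cong\rho(P)\otimes Z ,
\end{equation}
and it dominates $\mu^{-1}\id$ on positive elements. If $\rho$ is irreducible, this gives $d(\rho)^2\leq\mu$. By~\eqref{eq:transport} the morphisms $\iota\circ(\rho\otimes\id)$ and $\iota\circ(\id\otimes\sigma)$ are equivalent, so $d(\rho)=d(\sigma)$. Any two regular arcs are linked by a chain of regular arcs in which neighbours have disjoint closures, and the second claim follows.

For an arbitrary charge, choose the representative $\rho$ to be localised in a regular arc $A_0\Subset A$. Then $Z\subset\R(A_0)\subset\mc N\subset P$ for a Type I factor $\mc N$. Composing~\eqref{eq:expect} with a slice map and restricting to $\mc N$ gives a normal conditional expectation of $\mc N$ onto $Z$. By Tomiyama's theorem~\cite{Tomiyama}, the range of a normal conditional expectation on a Type I factor is atomic. So $\rho$ is a direct sum of irreducible representations.
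\end{proof}

Next we construct a charge out of the inclusion $N\subset M$. Choose a generator $u$, with endomorphism $\theta$, and let $N=P\otimes Q$ act on $\mc H\otimes\mc H$. Since $\alg A=\alg A(A)\otimes\alg A(A^c)$, there is a representation $\Theta$ of $\alg A$ on $\mc H\otimes\mc H$ with
\begin{equation}\label{eq:Theta}
\Theta(x)=\theta(x\otimes1)\quad(x\in\alg A(A)),\qquad\Theta(x)=x\otimes1\quad(x\in\alg A(A^c)).
\end{equation}
A different generator changes $\Theta$ by a unitary of $N$. By construction $\Theta$ is normal on $\R(A)$ and on $\R(A^c)$. The point is that it is also normal across the two boundaries.

\begin{lemma}\label{lem:Theta}
The equivalence class of $\Theta$ does not depend on the quadruple. Consequently $\Theta$ is a charge.
\end{lemma}
\begin{proof}
It suffices to consider a move from $A,C$ to $\tilde A\supset A$, $\tilde C\supset C$. We mark the objects belonging to the second quadruple with a tilde. By Lemma~\ref{lem:mono} the expectation $\tilde{\mc E}$ restricts to $\mc E$, and by Proposition~\ref{prop:constant} it also has index $\mu$.

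We claim that $u$ is a generator for $\tilde N\subset\tilde M$. Let $e$ be the Jones projection of this inclusion. As $\tilde{\mc E}(uu^*)=1$, the operator $u^*eu$ is a projection. The map in (c) sends it to $u^*u=\mu$, which is also the image of $1$. By faithfulness $u^*eu=1$. For $m\in\tilde M$ we obtain $em=emu^*eu=e\,\tilde{\mc E}(mu^*)u$, and applying the map in (c) gives $m=\tilde{\mc E}(mu^*)u$. This proves the claim.

The endomorphism $\tilde\theta=\tilde{\mc E}(u\cdot u^*)$ extends $\theta$. It acts trivially on $\alg A(\tilde A\setminus A)$, because $u\in M$ commutes with this algebra. Hence $\tilde\Theta=\Theta$.

Every arc is contained in the complement of the first member of some quadruple. So $\Theta$ extends normally to the algebra of every arc.
\end{proof}

Choose representatives $\rho_i$, localised in $A$, of all equivalence classes of irreducible charges. Let $\sigma_i\cong\rho_i$ be localised in $C$, with charge transporter $V_i$. By Lemma~\ref{lem:atomic}, $\sigma_i$ has a conjugate $\bar\sigma_i$ as an endomorphism of $Q$. We do not yet know that this conjugate is a charge.

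\begin{proposition}\label{prop:theta}
We have $\theta\cong\bigoplus_i\rho_i\otimes\bar\sigma_i$.
\end{proposition}
\begin{proof}
Let $\tau$ be an irreducible summand of $\theta$. Replacing $\theta$ by $\tau$ in~\eqref{eq:Theta} gives a representation $\Theta_\tau$ that is equivalent to a subrepresentation of $\Theta$, and hence is a charge. It generates the von Neumann algebra $\tau(P\otimes1)\vee(P'\otimes1)$, whose commutant contains $\tau(1\otimes Q)$ and $1\otimes Q'$. The centre commutes with all four of these algebras, so it lies in $\tau(N)'\cap N=\mathbb C1$.

By Lemma~\ref{lem:atomic}, $\Theta_\tau$ is therefore a multiple of a single $\rho_i$. Let $W\colon\mc H\otimes\mc H\to\mc H\otimes\mc K$ be a unitary with $\Ad W\circ\Theta_\tau=\rho_i(\cdot)\otimes1$. Since $\rho_i$ is irreducible, there are commuting normal representations $\lambda$ of $Q$ and $\kappa$ of $Q'$ on $\mc K$ with
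\[
W\tau(1\otimes q)W^*=1\otimes\lambda(q),\qquad W(1\otimes q')W^*=1\otimes\kappa(q').
\]
The commutant of $\kappa$ is infinite, so we may take $\mc K=\mc H$ and $\kappa=\id$. Then $\lambda$ is an endomorphism of $Q$, and $W$ commutes with $P'\otimes Q'$, so that $W\in N$. Thus $\tau\cong\rho_i\otimes\lambda$, and $\lambda$ is irreducible and has finite dimension.

It remains to compute the multiplicity of $\rho_i\otimes\lambda$ in $\theta$, for any $i$ and any irreducible $\lambda$ of finite dimension. By (b) and~\eqref{eq:transport} it equals
\[
\dim\Hom\bigl(\iota\circ(\rho_i\otimes\lambda),\iota\bigr)=\dim\Hom\bigl(\iota\circ(\id\otimes\sigma_i\lambda),\iota\bigr).
\]
An intertwiner on the right commutes with $P$, so it lies in $M\cap P'=Q$. The multiplicity is thus $\dim\Hom(\sigma_i\lambda,\id_Q)$, which is $1$ if $\lambda\cong\bar\sigma_i$ and $0$ otherwise. Finally, slicing shows that the $\rho_i\otimes\bar\sigma_i$ are pairwise inequivalent.
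\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\pi_0$ satisfy approximate Haag duality and the approximate split property, and suppose that $\mu_{\pi_0}<\infty$. Then every charge is a direct sum of irreducible charges. There are finitely many equivalence classes $[\rho_i]$ of these, each has a conjugate charge, and
\[
\mu_{\pi_0}=\sum_i d(\rho_i)^2 .
\]
For every quadruple, $\Rh(A\cup C)$ is generated by $\R(A\cup C)$ and the charge transporters $V_i$.
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lem:atomic}. Proposition~\ref{prop:theta} gives
\[
\mu=d(\theta)=\sum_i d(\rho_i)d(\bar\sigma_i)=\sum_i d(\rho_i)^2,
\]
and in particular the sum is finite.

Since $\theta$ is self-conjugate, $\bar\rho_i\otimes\sigma_i\cong\rho_j\otimes\bar\sigma_j$ for some $j$. By slicing, $\rho_j$ is a conjugate of $\rho_i$ as an endomorphism of $P$. The solutions of the conjugate equations lie in $P$ and hence are intertwiners of charges. So $\rho_j$ is a conjugate charge of $\rho_i$.

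Let $s_i\in\Hom(\rho_i\otimes\bar\sigma_i,\theta)$ be isometries with $\sum_is_is_i^*=1$. For $p\in P$ we have $s_i^*up=\rho_i(p)s_i^*u$. By~\eqref{eq:transport}, $V_is_i^*u$ then commutes with $P$ and so belongs to $Q$. Hence $u\in\sum_is_iV_i^*Q$, and the last claim follows from $M=Nu$.
\end{proof}

\begin{remark}\label{rem:weak}
The split property is formulated in~\cite{Naa13} by means of an abstract relation on cones. This only guarantees that for each cone $\Lambda_1$ there is \emph{some} cone $\Lambda\supset\Lambda_1$ with a Type I factor between their algebras. Suppose that only this is known, and that the cone algebras are infinite. Then Theorems~\ref{thm:main} and~\ref{thm:modular} remain true if $\mu_{\pi_0}$ is replaced by the index of two opposite cones satisfying Haag duality. To see this, use only quadruples whose four arcs are shorter than $\pi$. Their opposite members are strictly separated by a diameter, so they form split pairs, by the hypothesis for a cone $\Lambda_1$ of opening angle close to $\pi$. These quadruples are connected by moves, and every short regular arc is the first member of one. In Lemma~\ref{lem:atomic} one takes $A_0\Subset K(\Lambda_1)$ and $K(\Lambda)\Subset A$. Nothing else in the proofs changes.
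\end{remark}

\section{A state without charges}\label{sec:example}
We now show that the finiteness assumption cannot be removed from the index formula. The example is a stabiliser state. It consists of toric code layers whose number grows with the distance from the origin, glued in a way that depends on the direction. The gluing is chosen so that string operators can be continued to infinity consistently along any two directions, but not along all directions at once.

Identify the circle with $\mathbb R/2\pi\mathbb Z$. The \emph{nodes} of level $k\geq0$ are the multiples of $2^{-k}\pi/3$, and the \emph{segments} of level $k$ are the closed arcs between consecutive nodes of level $k$. Let $I_1,I_2,I_3$ be pairwise disjoint segments of level $0$, let $I_4,I_5,I_6$ be the closures of their complements, and put $I_0=I_1$. Note that
\begin{equation}\label{eq:two}
\text{any two points lie outside $I_i$, and thus in $I_{i+3}$, for some $i\in\{1,2,3\}$.}
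\end{equation}
Let $\mathsf E$ be the $\mathbb F_2$-vector space with basis the finite words $w$ in the letters $1,\dots,6$, including the empty word. Let $\mathsf U$ have as basis the pairs $(w,j)$ with $0\leq j\leq6$. Writing $wj$ for concatenation, define $\delta\colon\mathsf U\to\mathsf E$ by
\[
\delta(w,j)=w+wj\quad(1\leq j\leq6),\qquad\delta(w,0)=w+\sum_{j=1}^6wj .
\]
This map has the following two properties:
\begin{gather}
\sum_{j=0}^6\delta(w,j)=w,\label{eq:onto}\\
\text{for each $i\geq1$, $\delta$ is injective on the span of the $(w,j)$ with $j\neq i$.}\label{eq:inj}
\end{gather}
For the second, take a longest word $w$ occurring in a vector of the kernel, and look at the coefficients of $w1,\dots,w6$ in its image. That of $wi$ shows that $(w,0)$ does not occur, and the others then show that no $(w,j)$ occurs.

There are two kinds of qubits, both said to have \emph{level} $|w|$. There is a \emph{ring qubit} $(w,s)$ for each segment $s$ of level $|w|$, and a \emph{link qubit} $(w,j,p)$ for each node $p\in I_j$ of level $|w|$. Their \emph{angles} are the midpoint of $s$ and the point $p$. We place all these qubits on distinct horizontal bonds. A qubit of level $k$ is placed at distance at least $4^k$ from the origin, in a direction within $4^{-k}/10$ of its angle. The remaining bonds carry \emph{idle} qubits. We enumerate them and give the $k$-th one level $k$, so that each level is finite.

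A finitely supported $\mathbb F_2$-valued function on the link and ring qubits is written as a pair $(a,g)$. Here $a(p)\in\mathsf U$ collects the values on the link qubits at the node $p$, and $g$ is the $\mathsf E$-valued step function on the circle whose $w$-component on $s$ is the value on $(w,s)$. Write $\partial g(p)$ for the jump of $g$ at $p$, and let
\[
\mathsf S=\Bigl\{(a,g):\partial g=\delta a,\ \sum_pa(p)=0\Bigr\}.
\]
Since each $I_j$ is connected, $\mathsf S$ consists exactly of the pairs
\[
z(f,c)=(\partial f,\ \delta f+c).
\]
Here $c\in\mathsf E$, and $f$ is a $\mathsf U$-valued step function whose $(w,j)$-component is supported in $I_j$ and constant on the segments of level $|w|$. So $\mathsf S$ is spanned by the \emph{loops} $z(0,w)$ and the \emph{plaquettes} $z(f,0)$, where $f$ equals $(w,j)$ on one such segment and vanishes elsewhere.

We regard the equations defining $\mathsf S$ as vectors, using the standard pairing. The \emph{star} $(w,p)$ is the $w$-component of $\partial g(p)+\delta a(p)$, where $p$ is a node of level $|w|$. It involves the two ring qubits $(w,s)$ with $p\in s$, and link qubits at $p$ of levels $|w|$ and $|w|-1$. The \emph{string} $\epsilon_{w,j}$ consists of all link qubits $(w,j,p)$. Let $\mathsf T$ be the span of the stars and strings. Among finitely supported vectors, $\mathsf S=\mathsf T^\perp$ by definition, and also $\mathsf T=\mathsf S^\perp$. Indeed, a vector orthogonal to the loops has even weight on each ring, so its ring part can be removed by adding stars. If it is also orthogonal to the plaquettes, what remains is constant along each $I_j$ and is a sum of strings.

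Let $\mc V$ be the symplectic space of pairs $v=(x,z)$ of finitely supported $\mathbb F_2$-valued functions on $\bonds$. Let $W(v)=\sigma^x(x)\sigma^z(z)$ be the corresponding product of Pauli matrices. Define $L\subset\mc V$ by requiring that $x\in\mathsf T$ and that $z$ is the sum of an element of $\mathsf S$ and a vector supported on idle qubits. Then $L=L^\perp$. Hence there is a unique state $\omega$ with $\omega(W(\ell))=1$ for $\ell\in L$. It is pure and vanishes on all other $W(v)$. In this section $\pi_0$ is its GNS representation, with cyclic vector $\Omega$.

Let $\mc V_n$ consist of the vectors supported on levels $\leq n$, and let $L_n$ consist of the elements of $L$ supported on levels $>n$. Then $L/L_n$ is finite. A functional on $L$ that vanishes on $L_n$ is given by pairing with an element of $\mc V_n$, so $L_n^\perp=\mc V_n+L$. Let $e_n$ be the projection onto the vectors fixed by $W(L_n)$. Its range contains $W(\mc V_n)\Omega$, so $e_n\uparrow1$. The operator $W(v)$ commutes with $e_n$ if $v\in L_n^\perp$, and otherwise $e_nW(v)e_n=0$. Consequently $\alg B(e_n\mc H)$ is finite-dimensional and is spanned by the $e_nW(v)$ with $v\in L_n^\perp$.

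We first verify the assumptions of Definition~\ref{def:hyp}. The proof of duality uses a version of the cleaning lemma for stabiliser codes~\cite{BT}.

\begin{lemma}\label{lem:haag}
Every cone $\Lambda$ satisfies Haag duality.
\end{lemma}
\begin{proof}
The angles of the ring and link qubits of levels $k$ and $k+1$ are multiples of $h=2^{-k}\pi/12$. Let $k$ be large. By the placement of the qubits, if such an angle is at distance at least $h/2$ from the ends of $K(\Lambda)$, then the qubit is in $\Lambda$ exactly when its angle is in $K(\Lambda)$. Therefore $\Lambda$ contains each such qubit whose angle lies strictly between the angles of two such qubits in $\Lambda$. Here ``between'' refers to a slight enlargement of $K(\Lambda)$.

We claim that if the level $k$ part of $\ell\in L$ is supported in $\Lambda$, then there is $\ell'\in L$ that agrees with $\ell$ below level $k$ and is supported in $\Lambda$ on the levels $\geq k$. Idle qubits of level $\geq k$ are simply dropped. For the component $(a,g)\in\mathsf S$, delete everything above level $k$. This violates the equation $\partial g=\delta a$ only on rings of level $k+1$. On each of them it does so at an even number of nodes, all of which carry link qubits of level $k$ in $\Lambda$. Joining these nodes in pairs by ring qubits between them restores the equation and stays inside $\Lambda$.

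Write the component in $\mathsf T$ as a sum of stars and strings. The sum of all stars of one ring is a sum of strings, so on each ring we may replace the set of stars that occur by its complement. We can thus arrange that each star of level $k$ that occurs sits at a node strictly between two ring qubits of level $k$ in the support. Now delete the stars of level $>k$ and the strings of level $\geq k$. This proves the claim.

Let $y\in\Rh(\Lambda)$ and fix $n$. Let $G$ consist of the elements of $L_n^\perp$ supported in $\Lambda^c$. The operator $e_nye_n$ commutes with $W(G)$. Averaging over conjugations by $W(G)$, we see that it is a linear combination of operators $e_nW(v)$ with $v\in L_n^\perp\cap G^\perp$. Given such a $v$, choose $k$ large, and in particular larger than $n$ and than the levels in $v$. Let $F$ be the finite set of bonds in $\Lambda^c$ of level $\leq k$. The restriction $v|_F$ is orthogonal to every vector on $F$ that is orthogonal to $L_n|_F$, so $v|_F=\ell|_F$ for some $\ell\in L_n$. The claim provides $\ell'\in L_n$ such that $v+\ell'$ is supported in $\Lambda$, and $e_nW(v)=\pm e_nW(v+\ell')$.

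Thus $e_nye_n$ lies in the image of the $C^*$-algebra $\alg A(\Lambda)\cap\{e_n\}'$ under the homomorphism $x\mapsto xe_n$. Choose preimages $y_n$ with $\|y_n\|\leq\|y\|$. Then $y_n\to y$ weakly, so $y\in\R(\Lambda)$.
\end{proof}

\begin{lemma}\label{lem:split}
The representation $\pi_0$ has the approximate split property.
\end{lemma}
\begin{proof}
Every arc contains infinitely many idle qubits, so its algebra is infinite. By the discussion after Definition~\ref{def:hyp}, it suffices to show that arcs $I,I'$ with disjoint closures form a split pair. Choose points $b,b'$, not nodes, in the two gaps between them. Let $X\subset I$ and $X'\subset I'$ consist of the bonds of level $>k$. For large $k$, the two segments of level $k$ containing $b$ and $b'$ contain no angle of a qubit in $X\cup X'$, and they separate the angles of $X$ from those of $X'$. We show that if $\ell\in L$ is supported in $X\cup X'$, then $\ell|_X\in L$. This is clear for the idle qubits.

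Let $(a,g)=z(f,c)$ be the component in $\mathsf S$. We have $g(b)=g(b')=0$, and so $\delta(f(b)+f(b'))=0$. By~\eqref{eq:two} there is an $i$ such that $f(b)+f(b')$ has no components $(w,i)$. Then $f(b)=f(b')$ by~\eqref{eq:inj}. The restriction of $(a,g)$ to $X$ still satisfies $\partial g=\delta a$, and its link part has sum $f(b)+f(b')=0$. So it belongs to $\mathsf S$.

Let $x+x'$ be the component in $\mathsf T$, with $x$ supported in $X$ and $x'$ in $X'$. No plaquette meets both $X$ and $X'$, so $x$ and $x'$ are each orthogonal to all plaquettes. They have the same pairing $y(w)$ with the loop $z(0,w)$. By~\eqref{eq:two}, some $I_j$ with $j\geq4$ contains both separating segments and one of the two sides, say that of $x$. Pairing $x$ with the sum of plaquettes $z((w,j)1_{I_j},0)$ gives $y(w)+y(wj)=0$ for every $w$. Since $y$ has finite support, $y=0$. Thus $x,x'\in\mathsf S^\perp=\mathsf T$.

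It follows that $\omega$ is a product state on $\alg A(X)\otimes\alg A(X')$. Its GNS representation is a tensor product, and is quasi-equivalent to $\pi_0\upharpoonright\alg A(X\cup X')$ because $\R(X\cup X')$ is a factor. Hence $X,X'$ is a split pair, and so is $I,I'$.
\end{proof}

The next lemma rests on the fact that, by~\eqref{eq:onto}, every loop breaks up into stabilisers that do not go around the whole circle.

\begin{lemma}\label{lem:nocharges}
Every irreducible charge is equivalent to $\pi_0$.
\end{lemma}
\begin{proof}
Choose arcs $Y_i$ with $I_{i+3}\Subset Y_i$ for $i=1,2,3$. The element
\[
t_{w,j}=z\bigl((w,j)1_{I_j},\,\delta(w,j)\bigr)\in\mathsf S
\]
involves only angles in the closure of the complement of $I_j$. By~\eqref{eq:onto}, the loop $z(0,w)$ is the sum of $t_{w,0},\dots,t_{w,6}$ and of plaquettes of level $|w|$. At high levels, each $t_{w,j}$, plaquette, star, string and idle qubit is supported in one of the $Y_i$. The descriptions of $\mathsf S$ and $\mathsf T$ above show that $L_{n+1}$ is contained in the span of those of these elements that lie in $L_n$. So for large $n$,
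\[
L_{n+1}\subset L_{n,1}+L_{n,2}+L_{n,3},\qquad L_{n,i}=\{\ell\in L_n:\ell\text{ is supported in }Y_i\}.
\]

Let $e_{n,i}\in\R(Y_i)$ be the projection onto the vectors fixed by $W(L_{n,i})$. Since $e_{n,i}\geq e_n$, we have $e_{n,i}\uparrow1$. A charge $\pi$ is normal on $\R(Y_i)$, so the projections onto the vectors fixed by $\pi(W(L_{n,i}))$ increase to $1$ as well. These three projections commute, and for large $n$ their product is non-zero. Thus $\pi(W(L_{n+1}))$ has a non-zero fixed vector. As $L/L_{n+1}$ is finite, $\pi(W(L))$ has a joint eigenvector whose character is trivial on $L_{n+1}$. This character is given by pairing with some $v\in\mc V_{n+1}$. Applying $\pi(W(v))$ produces a vector fixed by $\pi(W(L))$, which induces the state $\omega$. Hence $\pi$ contains $\pi_0$.
\end{proof}

\begin{theorem}\label{thm:example}
There is a pure state of qubits on the bonds of $\mathbb Z^2$ whose GNS representation $\pi_0$ satisfies Haag duality for all cones and the approximate split property, and for which
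\[
\sum_i d(\rho_i)^2=1,\qquad\mu_{\pi_0}=\infty .
\]
\end{theorem}
\begin{proof}
In view of the three lemmas and Theorem~\ref{thm:main}, the index is either $1$ or infinite. By Proposition~\ref{prop:constant} it is enough to find a quadruple with $\Rh(A\cup C)\neq\R(A\cup C)$.

Choose a half circle $Y\subset I_4$ whose endpoints $p,p'$ are nodes of level $0$. Let $A$ and $C$ be short regular arcs containing the $1/10$-neighbourhoods of $p$ and $p'$. Let $w_k$ be the word consisting of $k$ letters $4$. Let $\rho$ be the automorphism that conjugates by $\sigma^z$ on all link qubits $(w_k,4,p)$ with $k\geq0$, and define $\rho'$ in the same way with $p'$. They are localised in $A$ and in $C$.

Let $z_n$ consist of the link qubits $(w_k,4,p)$ and $(w_k,4,p')$ with $k<n$, together with the ring qubits $(w_n,s)$ with $s\subset Y$. Then $z_n+z_{n+1}=z((w_n,4)1_Y,0)$ is a stabiliser supported on levels $\geq n$. Since $e_n\uparrow1$, the operators $\sigma^z(z_n)$ converge strongly to a self-adjoint unitary $V$, and $\Ad V=\rho\rho'$ on $\alg A$. Hence $V\in\Rh(A\cup C)$.

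Suppose that $V\in\R(A)\otimes\R(C)$. Slicing gives a non-zero $t\in\R(A)$ with $t\rho(x)=xt$ for $x\in\alg A(A)$, and hence for all $x\in\alg A$. The operators $x_k=\sigma^x(\epsilon_{w_k,4})$ converge strongly to $1$ and satisfy $\rho(x_k)=-x_k$. This gives $-t=t$, a contradiction.
\end{proof}

\begin{remark}
The state $\omega$ is the unique ground state of $\sum_{\ell\in L}c_\ell(1-W(\ell))$ for any summable weights $c_\ell>0$. This commuting interaction can decay as fast as one likes, but it is neither gapped nor translation invariant. We do not know whether~\eqref{eq:main} can fail for a translation invariant state, or for a gapped ground state of a finite range interaction.
\end{remark}

\section{Non-degeneracy of the braiding}
We return to the general setting. An irreducible charge $\rho$ is \emph{degenerate} if its monodromy $\varepsilon_{\rho,\tau}\varepsilon_{\tau,\rho}$ with every irreducible charge $\tau$ is trivial. By a theorem of Rehren~\cite{Rehren}, if there are finitely many irreducible charges and all have conjugates, then the matrix $S$ is invertible exactly when $\pi_0$ is the only degenerate one. Following M\"uger~\cite{Muger}, Naaijkens~\cite{Naa13} derived this from the hypothesis that certain two-cone algebras are generated by cone algebras and charge transporters. Theorem~\ref{thm:main} supplies such a generation property, and the argument below is a short form of theirs and of the one in~\cite{KLM}.

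\begin{theorem}\label{thm:modular}
Under the assumptions of Theorem~\ref{thm:main}, every degenerate irreducible charge is equivalent to $\pi_0$. Hence $S$ is invertible, and the finite direct sums of irreducible charges form a unitary modular tensor category of global dimension $\mu_{\pi_0}$.
\end{theorem}
\begin{proof}
Fix a quadruple and use the notation of Section~\ref{sec:index}. Let $\rho$ be a degenerate irreducible charge localised in $B$, extended normally to $\R(D^c)$. This algebra contains $M$, because $M\subset\R(D)'$.

Let $\tau_i\cong\rho_i$ be localised in $B$, and let $U\in\R(A\cup B)$ be a unitary intertwiner from $\tau_i$ to $\rho_i$. Then $V_iU$ intertwines $\tau_i$ with $\sigma_i$. Since $A$ and $C$ lie on opposite sides of $B$, the operators
\[
\rho(U^*)U\qquad\text{and}\qquad\rho(U^*V_i^*)V_iU
\]
are, by the definition of the braiding, $\varepsilon_{\tau_i,\rho}$ and $\varepsilon_{\rho,\tau_i}^*$ in some order. Degeneracy means that they are equal, that is, $\rho(V_i)=V_i$. By localisation $\rho$ is also trivial on $N$. So it is trivial on $M$, by Theorem~\ref{thm:main}.

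Now write $\rho=\Ad W\circ\rho'$ with $\rho'$ localised in $D$. Then $\rho=\Ad W$ on $\R(D^c)$, and therefore
\[
W\in M'=\R(B\cup D)\cong\R(B)\otimes\R(D).
\]
We have $Wx=\rho(x)W$ for $x\in\R(B)$, so slicing gives a non-zero intertwiner from $\pi_0$ to $\rho$. As $\rho$ is irreducible, $\rho\cong\pi_0$. The remaining claims follow from Theorem~\ref{thm:main} and Rehren's theorem.
\end{proof}

\end{document}
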